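\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\def\M{\widetilde{\mathfrak M}_c}
\def\Mn{\mathfrak M_c}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{nota}{Notation}

\title{Finite commutators and the Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given that the Fitting subgroup is nilpotent in any group with the chain condition on centralizers up to finite index. A counting argument shows that every subgroup $X$ of such a group $G$ has a finite subset $B$ for which $[X,C_G(B)]$ is finite. The theorem follows by applying this to the terms of the lower central series of the Fitting subgroup and to the union of its iterated centers.
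\end{abstract}

\maketitle

\section{Introduction}

The Fitting subgroup $F(G)$ of a group $G$ is the product of its nilpotent normal subgroups. It can fail to be nilpotent when $G$ is infinite, but chain conditions on centralizers rule this out. For $\Mn$-groups, those with the minimal condition on centralizers, this is a theorem of Derakhshan and Wagner \cite{DerWag}. It was preceded by work of Bryant \cite{Bry} on periodic groups and of Poizat and Wagner \cite{PoiWag,Wag} on stable groups. In a simple theory the chain condition is only available up to finite index, which leads to the class of $\M$-groups (Definition \ref{Def_Mc}). Palac\'in and Wagner \cite{PalWag} proved nilpotency of $F(G)$ for groups type-definable in a simple theory, and Hempel \cite{Hem} did so for all groups whose definable sections are $\M$-groups. Recently, Hempel and Karhum\"aki \cite[Theorem 3.9]{HemKar} showed that the condition is needed only for $G$ itself.

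The proofs in \cite{PalWag,Hem,HemKar} all establish a symmetry property of almost centralizers, then show that locally nilpotent subgroups are solvable, and finally argue by induction on the derived length. The first two also construct definable envelopes with the help of Schlichting's theorem. The third instead combines B.~H.~Neumann's covering lemma, a version for two subgroups of his theorem on bounded conjugacy classes, and Bryant's lemma on iterated centralizers. The proof given here needs none of these steps. It uses only the three subgroup lemma and Fitting's theorem, which are recalled in Section \ref{Sec_Pre}.

In Section \ref{Sec_Mc} we isolate a consequence of the chain condition, which $\Mn$-groups satisfy as well. We deduce from it that every subgroup $X$ has a finite subset $B$ with $[X,C_G(B)]$ finite. For normal subgroups of $\M$-groups this statement is contained in \cite[Lemma 3.1]{HemKar}, so the contribution here is the direct proof. That proof adapts Neumann's device of multiplying by an element with the largest number of conjugates \cite[Theorem 3.1]{Neu}, which is also used in \cite{Hem}.

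Section \ref{Sec_Fit} contains the proof of the theorem. Writing $F=F(G)$, we show that a normal subgroup whose commutator with some $\gamma_kF$ is finite lies in some $Z_j(F)$. The induction is on $k$, which is why solvability plays no role. One application of this result shows that the upper central series of $F$ stabilizes, and a second shows that it reaches $F$. The idea of controlling iterated centers through the centralizers of the lower central series is due to Bryant \cite[Lemma 2.5]{Bry}. The inductive step is a variant of the argument with commuting operators in \cite[Lemma 3]{DerWag}. The overall plan is familiar from rings with chain conditions on annihilators, compare \cite{HerSma}.

\begin{nota}
We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. For a subgroup $C$, the set of $C$-conjugates of $x$ is denoted by $x^C$, so that $|x^C|=[C:C_C(x)]$. Commutators of subgroups are left-normed, with $[A,{}_0H]=A$ and $[A,{}_{m+1}H]=[[A,{}_mH],H]$. The lower central series of $H$ starts with $\gamma_1H=H$ and the upper one with $Z_0(H)=1$. A subgroup $A$ of $H$ lies in $Z_m(H)$ if and only if $[A,{}_mH]=1$.
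\end{nota}

\section{Preliminaries}\label{Sec_Pre}

The following textbook results are the only ones quoted in the proof.

\begin{fact}[{\cite[5.1.10, 5.1.11, 5.2.8]{Rob}}]\label{Fact}
In any group $H$:
\begin{enumerate}
\item $[A,L,K]\leq [L,K,A]\,[K,A,L]$ for all normal subgroups $A$, $K$ and $L$;
\item $Z_k(H)$ centralizes $\gamma_kH$ for all $k\geq1$;
\item the product of two nilpotent normal subgroups is nilpotent.
\end{enumerate}
\end{fact}

\begin{defn}
A group is a \emph{Fitting group} if each of its finite subsets lies in a nilpotent normal subgroup.
\end{defn}

By Fact \ref{Fact}(3), the Fitting subgroup of any group is a Fitting group. Quotients of Fitting groups are again Fitting groups.

\begin{lemma}\label{Lem_Fin}
A finite normal subgroup $E$ of a Fitting group $F$ lies in $Z_i(F)$ for some $i$.
\end{lemma}

\begin{proof}
As $C_F(E)$ has finite index in $F$, there is a nilpotent normal subgroup $N$ containing $E$ such that $F=C_F(E)N$. If $N$ has class $i$, then $[E,{}_iF]=[E,{}_iN]=1$.
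\end{proof}

\section{$\M$-groups}\label{Sec_Mc}

\begin{defn}\label{Def_Mc}
A group $G$ is an \emph{$\M$-group} if there are natural numbers $n$ and $d$ such that no elements $g_0,\dots,g_n$ of $G$ satisfy
$$[C_G(g_0,\dots,g_{i-1}):C_G(g_0,\dots,g_i)]\geq d\quad\text{for all } i\leq n.$$
\end{defn}

This is the terminology of \cite{HemKar}. In \cite{Hem} the same name is reserved for the smaller class of groups all of whose definable sections satisfy the condition. We only use the following property of a group $G$.
\begin{equation}\tag{$\ast$}
\parbox{0.85\textwidth}{\emph{For every subgroup $X$ of $G$ there are a finite subset $B$ of $X$ and a natural number $d$ such that $|x^{C_G(B)}|\leq d$ for all $x$ in $X$.}}
\end{equation}

The second part of the next lemma corresponds to \cite[Fact 2.8]{HemKar}.

\begin{lemma}\label{Lem_Star}
Every $\M$-group and every $\Mn$-group satisfies $(\ast)$. Moreover, $(\ast)$ passes to subgroups and to quotients by finite normal subgroups.
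\end{lemma}

\begin{proof}
Suppose that $(\ast)$ fails for a subgroup $X$, and let $d$ be any natural number. We can successively choose $g_0,g_1,\dots$ in $X$ such that $g_i$ has more than $d$ conjugates under $C_G(g_0,\dots,g_{i-1})$. This gives an infinite descending chain of centralizers with all indices greater than $d$, so $G$ is neither an $\M$-group nor an $\Mn$-group.

The claim for subgroups is clear. Let $E$ be a finite normal subgroup of $G$, let $X/E$ be a subgroup of $G/E$, and take $B$ and $d$ for $X$ as in $(\ast)$. Let $C/E$ be the centralizer of the image of $B$ in $G/E$. Since $b^C\subseteq bE$ for all $b$ in $B$, the index of $C_G(B)$ in $C$ is at most $|E|^{|B|}$. Hence $|x^C|\leq d\,|E|^{|B|}$ for all $x$ in $X$.
\end{proof}

We now turn the bound on conjugacy classes into a bound on a commutator subgroup.

\begin{prop}\label{Prop_Com}
Let $G$ satisfy $(\ast)$ and let $X$ be a subgroup of $G$. Then there is a finite subset $B$ of $X$ such that $[X,C_G(B)]$ is finite.
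\end{prop}

\begin{proof}
Among all pairs $(B,d)$ given by $(\ast)$ for $X$, choose one with $d$ minimal, and put $C=C_G(B)$. Let $S$ be any finite subset of $X$ containing $B$ and $1$. By minimality of $d$, there is $y$ in $X$ such that the set $Y=y^{C_G(S)}$ has at least $d$ elements. For $x$ in $S$ we have
$$xY=(xy)^{C_G(S)}\subseteq (xy)^C,$$
and the last set has at most $d$ elements because $xy$ belongs to $X$. So equality holds. Thus $|Y|=d$, and each of the sets $xY$, including $Y$ itself, is invariant under conjugation by $C$. For $x$ in $S$ and $c$ in $C$ we obtain
$$xY=(xY)^c=x^cY,\qquad\text{that is,}\qquad [x,c]\,Y=Y.$$
The subgroup $\{g\in G:gY=Y\}$ has order at most $d$, since $g\mapsto gy$ maps it injectively into $Y$. Therefore the commutators $[x,c]$ with $x$ in $S$ and $c$ in $C$ generate a group of order at most $d$. Any finitely many elements of $[X,C]$ lie in this group for a suitable $S$, so $[X,C]$ has order at most $d$.
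\end{proof}

\section{Nilpotency of the Fitting subgroup}\label{Sec_Fit}

The main step is a converse to Fact \ref{Fact}(2).

\begin{prop}\label{Prop_Cen}
Let $F$ be a Fitting group satisfying $(\ast)$ and let $D$ be a normal subgroup of $F$. If $[D,\gamma_kF]$ is finite for some $k\geq 1$, then $D\leq Z_j(F)$ for some $j$.
\end{prop}

\begin{proof}
We use induction on $k$, for all $F$ and $D$ at once. By Lemma \ref{Lem_Fin}, the finite normal subgroup $E=[D,\gamma_kF]$ lies in some $Z_i(F)$, so the preimage of $Z_j(F/E)$ lies in $Z_{i+j}(F)$ for every $j$. By Lemma \ref{Lem_Star} we may therefore replace $F$ by $F/E$ and assume that
$$[D,\gamma_kF]=1.$$
If $k=1$, then $D$ is central and we are done.

Let $k>1$. Proposition \ref{Prop_Com} gives a finite subset $B$ of $\gamma_{k-1}F$ such that $[\gamma_{k-1}F,C_F(B)]$ is finite. The normal closure $K$ of $B$ in $F$ is contained in $\gamma_{k-1}F$ and is nilpotent, say of class $c$. As $C_F(K)$ is normal in $F$ and contained in $C_F(B)$, the induction hypothesis yields $r$ such that
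$$C_F(K)\leq Z_r(F).$$

Let $A$ be any normal subgroup of $F$ contained in $D$. Since $[F,K]\leq\gamma_kF$ centralizes $A$, Fact \ref{Fact}(1) gives $[A,F,K]\leq[A,K,F]$. The same holds with each $[A,{}_mF]$ in place of $A$, so that
$$[A,{}_mF,K]\leq[A,K,{}_mF]\quad\text{for all } m.$$
If $[A,K]\leq Z_m(F)$, the right-hand side is trivial, whence $[A,{}_mF]\leq C_F(K)\leq Z_r(F)$. We have shown that
$$[A,K]\leq Z_m(F)\quad\text{implies}\quad A\leq Z_{m+r}(F).$$
Now $[D,K]\leq K$, so $[D,{}_{c+1}K]=1=Z_0(F)$. Applying the implication in turn to $A=[D,{}_cK],\dots,[D,K],D$, we conclude that $D\leq Z_{(c+1)r}(F)$.
\end{proof}

\begin{theorem}\label{Thm_Fit}
The Fitting subgroup of a group satisfying $(\ast)$ is nilpotent. In particular, this holds for every $\M$-group and every $\Mn$-group.
\end{theorem}

\begin{proof}
The Fitting subgroup $F$ is a Fitting group, and it satisfies $(\ast)$ by Lemma \ref{Lem_Star}. Put $W=\bigcup_{i<\omega}Z_i(F)$.

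We first show that the upper central series of $F$ stabilizes. By Proposition \ref{Prop_Com} there is a finite subset $B$ of $W$ such that $[W,C_F(B)]$ is finite. Choose $k\geq1$ with $B\subseteq Z_k(F)$. Then $\gamma_kF\leq C_F(B)$ by Fact \ref{Fact}(2), so $[W,\gamma_kF]$ is finite. By Proposition \ref{Prop_Cen}, we have $W=Z_j(F)$ for some $j$.

It remains to show that every element $g$ of $F$ belongs to $W$. By Proposition \ref{Prop_Com} there is a finite subset $B'$ of $\gamma_{j+1}F$ such that $[\gamma_{j+1}F,C_F(B')]$ is finite. Only finitely many elements of $F$ are needed to write the members of $B'$ as products of commutators of weight $j+1$ and their inverses. Hence there is a nilpotent normal subgroup $N$ of $F$ with $g\in N$ and $B'\subseteq\gamma_{j+1}N$. The group $Z_{j+1}(N)$ is normal in $F$, and it centralizes $B'$ by Fact \ref{Fact}(2). So its commutator with $\gamma_{j+1}F$ is finite, and Proposition \ref{Prop_Cen} shows that it lies in $W$. Thus
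$$Z_{j+1}(N)\leq W\cap N=Z_j(F)\cap N\leq Z_j(N).$$
As $N$ is nilpotent, this forces $N=Z_{j+1}(N)\leq W$, and so $g\in W$. Therefore $F=Z_j(F)$ is nilpotent.
\end{proof}

\begin{remark}
The bound $n$ of Definition \ref{Def_Mc} was not used. The bound $d$, however, cannot be dropped by excluding only chains with infinite indices. In the restricted direct product of the dihedral groups of order $2^m$, for $m\geq3$, the centralizer of every finite set has finite index. This group is its own Fitting subgroup and is not nilpotent.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Bry} R.~M. Bryant, \emph{Groups with the minimal condition on centralizers}, J. Algebra \textbf{60} (1979), 371--383.

\bibitem{DerWag} J.~Derakhshan and F.~O. Wagner, \emph{Nilpotency in groups with chain conditions}, Quart. J. Math. Oxford (2) \textbf{48} (1997), 453--466.

\bibitem{Hem} N.~Hempel, \emph{Almost group theory}, J. Algebra \textbf{556} (2020), 169--224; arXiv:1509.09087.

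\bibitem{HemKar} N.~Hempel and U.~Karhum\"aki, \emph{A Fitting theorem for groups with a DCC on centralizers}, preprint (2026), arXiv:2612.07491.

\bibitem{HerSma} I.~N. Herstein and L.~Small, \emph{Nil rings satisfying certain chain conditions}, Canad. J. Math. \textbf{16} (1964), 771--776.

\bibitem{Neu} B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{PalWag} D.~Palac\'in and F.~O. Wagner, \emph{A Fitting theorem for simple theories}, Bull. London Math. Soc. \textbf{48} (2016), 472--482.

\bibitem{PoiWag} B.~Poizat and F.~O. Wagner, \emph{Sous-groupes p\'eriodiques d'un groupe stable}, J. Symbolic Logic \textbf{58} (1993), 385--400.

\bibitem{Rob} D.~J.~S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem{Wag} F.~O. Wagner, \emph{The Fitting subgroup of a stable group}, J. Algebra \textbf{174} (1995), 599--609.

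\end{thebibliography}

\end{document}
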